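\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\poly}{poly}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Bad}{V_{bad}}
\newcommand{\CONGEST}{\mathsf{CONGEST}}
\newcommand{\LOCAL}{\mathsf{LOCAL}}

\title{Minimum Dominating Set in Bounded Arboricity Graphs:\\ Tight Approximation in Linear Time and in Optimal Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the minimum dominating set problem on graphs of arboricity at most $\alpha$. Morgan, Solomon and Wein gave an $8\alpha$-approximation in linear time and a distributed $O(\alpha)$-approximation in $O(\alpha\log n)$ rounds. Later work reached the factor $\alpha+1$ in polynomial time, and the factor $O(\alpha)$ in $O(\log\Delta)$ rounds. We improve both records.
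\begin{enumerate}
\item In the centralized setting, for every $\alpha\ge3$ we give an $\alpha$-approximation in polynomial time and an $(\alpha+\eps)$-approximation in linear time. The factor $\alpha$ is the exact integrality gap of the standard linear program, and it is optimal under the Unique Games Conjecture. For $\alpha=2$ we reduce the factor from $3$ to below $2.56$.
\item In the $\CONGEST$ model, we give a deterministic $(1+\eps)(2\alpha+1)$-approximation that runs in $O(\log\Delta/\log\log\Delta)$ rounds. It allows vertex weights, does not need to know $\alpha$, and its number of rounds is independent of $\alpha$. For fixed $\alpha\ge3$ and unweighted graphs, randomization lowers the factor to $\alpha+\eps$. The number of rounds matches a known lower bound, and neither $2\alpha+1$ nor $\alpha$ can be lowered in any number of rounds that depends only on $\Delta$. This answers a question of Alipour and Farokhnejad for every fixed $\alpha\ge3$.
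\end{enumerate}
\end{abstract}

\section{Introduction}

\subsection{Background}

A set of vertices is \emph{dominating} if it meets every closed neighborhood. The minimum dominating set (MDS) problem asks for a dominating set of least size, or of least weight if the vertices have weights. In general graphs of maximum degree $\Delta$, a factor $O(\log\Delta)$ is achieved by the greedy algorithm~\cite{Chv79} and by distributed algorithms~\cite{KMW06}. Any polylogarithmic factor requires $\Omega(\log\Delta/\log\log\Delta)$ distributed rounds~\cite{KMW16}.

\paragraph{Graphs of bounded arboricity}
Much better factors are possible when all subgraphs of the input are sparse.

\begin{definition}
A graph has \emph{arboricity} at most $\alpha$ if its edges can be partitioned into $\alpha$ forests.
\end{definition}

We abbreviate this to ``arboricity $\alpha$''. Bounded degree graphs, planar graphs, and graphs that exclude a fixed minor all have bounded arboricity.

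\subsection{Approximating MDS on graphs of arboricity $\alpha$}

\paragraph{Centralized setting}
The first linear time algorithms had factor $O(\alpha^2)$~\cite{LW10,JLR13}. Bansal and Umboh~\cite{BU17} obtained $3\alpha$ by rounding a linear program (LP), and Dvo\v{r}\'ak~\cite{Dvo19} tuned their rounding to give $2\alpha+1$. Morgan, Solomon and Wein~\cite{MSW21} obtained $8\alpha$ in linear time with a voting algorithm. The best factor known to us, for any polynomial running time, is the $\alpha+1$ of Sun's primal-dual algorithm~\cite{Sun21}.

Lower bounds come from vertex cover in $\alpha$-uniform hypergraphs~\cite{BU17}. Take the incidence graph of such a hypergraph, and add one vertex adjacent to all vertices of the hypergraph. The result has arboricity $\alpha$, and its domination number is the vertex cover number or one more. Hence a factor $\alpha-1-\eps$ is NP-hard~\cite{DGKR05}, and $\alpha-\eps$ is hard under the Unique Games Conjecture~\cite{KR08}. By a recent preprint of Karthik and Minzer~\cite{KM26}, the conjecture is not needed when $\alpha\ge4$. Applied to large complete hypergraphs, the construction also shows that the integrality gap of the LP is at least $\alpha$.

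\paragraph{Distributed setting}
Table~\ref{tab} lists the main results in the $\CONGEST$ model. Dory, Ghaffari and Ilchi~\cite{DGI22} reduced the number of rounds for an $O(\alpha)$-approximation to $O(\log\Delta)$ when $\alpha$ is known, and to $O(\log n)$ when it is not. They also proved that every constant or polylogarithmic approximation needs $\Omega(\log\Delta/\log\log\Delta)$ rounds, already for $\alpha=2$ and with unbounded messages. Alipour and Farokhnejad~\cite{AF26} asked for the best factor attainable in that many rounds. The known algorithms that are this fast have factors that grow with $\Delta$.

\begin{table}[h]
\centering\small
\begin{tabular}{lllll}
\hline
Factor & Rounds & Type & Needs $\alpha$ & Reference\\
\hline
$O(\alpha^2)$ & $O(\log n)$ & rand. & no & \cite{LW10}\\
$O(\alpha)$ & $O(\alpha\log n)$ & rand. & no & \cite{MSW21}\\
$(1+\eps)(2\alpha+1)$ & $O(\log(\Delta/\alpha))$ & det. & yes & \cite{DGI22}\\
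$(2+\eps)(2\alpha+1)$ & $O(\log n)$ & det. & no & \cite{DGI22}\\
$\alpha+O(\log\alpha)$ & $O(\alpha\log\Delta)$ & rand. & yes & \cite{DGI22}\\
$O(\alpha\log^{\eps}\Delta)$ & $O(\log\Delta/\log\log\Delta)$ & det. & yes & \cite{DGI22}, see \cite{AF26}\\
$O(\alpha\log\Delta/\log\log\Delta)$ & $O(\log\Delta/\log\log\Delta)$ & det. & no & \cite{AF26}\\
\hline
$(1+\eps)(2\alpha+1)$ & $O(\log\Delta/\log\log\Delta)$ & det. & no & Theorem~\ref{thm:det}\\
$\alpha+\eps$ (fixed $\alpha\ge3$) & $O(\log\Delta/\log\log\Delta)$ & rand. & yes & Theorem~\ref{thm:rand}\\
\hline
\end{tabular}
\caption{Distributed algorithms for MDS, for constant $\eps>0$.}\label{tab}
\end{table}

\paragraph{Two natural questions}
\begin{itemize}
\item Where between $\alpha$ and $\alpha+1$ is the approximation threshold, and how close to it can one get in linear time?
\item Is a factor $O(\alpha)$ possible in $O(\log\Delta/\log\log\Delta)$ rounds? If so, with what constant, and must the processors know $\alpha$?
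\end{itemize}

\subsection{Our Contributions}

MDS can be solved exactly on forests, so the first question concerns $\alpha\ge2$. Define
\[
\rho_\alpha=\alpha\quad\text{for }\alpha\ge3,\qquad\qquad \rho_2=2+\frac{3}{2e}<2.56 .
\]

\subsubsection*{Centralized Setting}

\begin{theorem}\label{thm:central}
For graphs of arboricity $\alpha\ge2$, there are deterministic algorithms that compute
\begin{enumerate}
\item in polynomial time, a dominating set whose weight is at most $\rho_\alpha$ times the LP optimum;
\item for any $\eps\in(0,1]$, in time $(n+m)\cdot\poly(1/\eps)$, a $(\rho_\alpha+\eps)$-approximation for unweighted MDS.
\end{enumerate}
Neither algorithm needs to know $\alpha$, and the time bounds do not depend on $\alpha$.
\end{theorem}

For all $\alpha\ge3$ this matches the hardness and integrality gap bounds above.

\subsubsection*{Distributed Setting}

As in~\cite{DGI22,AF26}, the processors know an upper bound $\Delta$ on the maximum degree. If they know only $n$, they may take $\Delta=n$.

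\begin{theorem}\label{thm:det}
For every $\eps\in(0,1]$ there is a deterministic $\CONGEST$ algorithm that runs in $O(\log\Delta/\log\log\Delta+\eps^{-11})$ rounds and gives a $(1+\eps)(2\alpha+1)$-approximation for weighted MDS on every graph of arboricity $\alpha\ge1$. The hidden constant is absolute, and the processors need to know neither $\alpha$ nor $n$.
\end{theorem}

\begin{theorem}\label{thm:rand}
For every fixed $\alpha\ge2$ and $\eps>0$ there is a randomized $\CONGEST$ algorithm that runs in $O(\log\Delta/\log\log\Delta)$ rounds and, on unweighted graphs of arboricity $\alpha$, outputs a dominating set of expected size at most $\rho_\alpha+\eps$ times the optimum.
\end{theorem}

For fixed $\alpha\ge2$ and $\eps$, both round bounds are optimal by~\cite{DGI22}. The next theorem shows that the factors $2\alpha+1$ and $\alpha$ are optimal too. We claim no novelty for it: its first part is known~\cite{AS26} (see also~\cite{CHW08,LW08}), and its second part is a standard indistinguishability argument.

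\begin{theorem}\label{thm:lower}
Fix $\alpha\ge2$. Consider a $\LOCAL$ algorithm that always outputs a dominating set on unweighted graphs of arboricity $\alpha$, in a number of rounds bounded by a function of $\Delta$. If it is deterministic, its approximation factor is at least $2\alpha+1$. If it is randomized, its expected approximation factor is at least $\alpha$.
\end{theorem}

\paragraph{What remains open}
For $\alpha=2$ we do not determine the centralized threshold or the randomized distributed threshold: the lower bounds give $2$ and our algorithms give $\rho_2$. Also, the hidden constant in Theorem~\ref{thm:rand} depends on $\alpha$.

\subsection{Technical overview}

\paragraph{Centralized algorithms}
Following~\cite{BU17}, the analysis orients the graph with out-degree at most $\alpha$. We use randomized rounding followed by a repair step (see, e.g.,~\cite{Sri01}). A vertex with LP value $x<1/\alpha$ is sampled with probability slightly \emph{below} $\alpha x$. A vertex left undominated charges its repair to itself and its in-neighbors. Each vertex is thus charged by at most $\alpha+1$ vertices, and the probability it saved pays for all of them.

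To get linear time, we first run a form of the voting of~\cite{MSW21}. In the manner of local ratio~\cite{BE85}, votes for a vertex that is not elected are kept as a discount on its cost. What remains is a covering problem with small sets. For large $\alpha$ the greedy algorithm handles it, and for small $\alpha$ its LP can be nearly solved with a constant number of maximal matchings.

\paragraph{Distributed algorithms}
As in~\cite{DGI22}, we grow a dual solution. The fast covering algorithms of~\cite{BCS17,BEKS19} let an element multiply its bid by a large factor unless one of its sets is filling up quickly. The resulting waiting time grows with the number of sets that contain the element, and for us this number is unbounded. Our first idea is that an element waits only when a noticeable \emph{fraction} of its sets is filling up. Otherwise it pays these few sets a surcharge and raises its bid anyway. The waiting time no longer depends on the number of sets.

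We run this bidding with local estimates of $\alpha$ that may be too large by a polylogarithmic factor. The remaining factor must be gained in small steps. For the constant $2\alpha+1$ to come out without knowledge of $\alpha$, a vertex must wait for nearby vertices with smaller dual values. A few vertices with very poor estimates could then delay most of the graph. Our second idea is to \emph{evict} a vertex that delays much more than its own weight, and to pay for it directly.

\subsection{Organization}
After the preliminaries in Section~\ref{sec:pre}, Sections~\ref{sec:round} and~\ref{sec:linear} prove the two parts of Theorem~\ref{thm:central}. Sections~\ref{sec:det}, \ref{sec:rand} and~\ref{sec:lower} prove Theorems~\ref{thm:det}, \ref{thm:rand} and~\ref{thm:lower}. Section~\ref{sec:det} depends only on the preliminaries.

\section{Preliminaries}\label{sec:pre}

The input $G=(V,E)$ has $n$ vertices, $m$ edges, and positive integer weights $w_u$, all equal to $1$ in the unweighted case. We write $N[v]$ for the closed neighborhood of $v$, and $N[X]=\bigcup_{v\in X}N[v]$. For a function $f$ on vertices, $f(X)=\sum_{v\in X}f_v$. Let $D^*$ be an optimal dominating set, let $\OPT=w(D^*)$, and let $\tau_v=\min_{u\in N[v]}w_u$. For $W\subseteq V$ and costs $c\ge0$, put
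\[
\LP(W,c)=\min\Big\{\sum_u c_ux_u:\ x\ge0,\ x(N[v])\ge1\text{ for all }v\in W\Big\}.
\]

In the $\LOCAL$ model, the vertices are processors with distinct identifiers that exchange messages along edges in synchronous rounds. In the $\CONGEST$ model each message has $O(\log n)$ bits; there we assume $\Delta\le n$ and that a weight fits in a message.

For the analysis only, root the trees of the $\alpha$ forests and orient every edge towards its root. Let $\Out(v)$ be the set of out-neighbors of $v$, and let $\In(v)=N[v]\setminus\Out(v)$, which includes $v$. Then $|\Out(v)|\le\alpha$, and each $u$ lies in $\In(v)$ for at most $\alpha+1$ vertices $v$.

We use two simple claims. The first is weak duality, and the second is the counting argument of~\cite{BU17,DGI22}.

\begin{claim}\label{c:dual}
If $y\ge0$, then $y(V)\le\sum_{u\in D^*}y(N[u])$. In particular, $\tau(V)\le(\Delta+1)\OPT$.
\end{claim}
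\begin{proof}
Every vertex lies in $N[u]$ for some $u\in D^*$, and $\tau(N[u])\le(\Delta+1)w_u$.
\end{proof}

\begin{claim}\label{c:count}
Let $D\subseteq V$ and $y\ge0$, and suppose that $y_v\le\lambda w_u$ whenever $u\in D$ and $v\in N[u]$. Then
$\sum_{u\in D}y(N[u])\le\alpha\, y(N[D])+(\alpha+1)\lambda\, w(D)$.
\end{claim}
\begin{proof}
The left side is the sum of $y_v$ over pairs $(v,u)$ with $u\in D\cap N[v]$. Each $v$ is in at most $\alpha$ pairs with $u\in\Out(v)$. Each $u$ is in at most $\alpha+1$ pairs with $u\in\In(v)$.
\end{proof}

\section{Polynomial time $\rho_\alpha$-approximation for MDS}\label{sec:round}

This section proves the first part of Theorem~\ref{thm:central}.

\subsection{Algorithm}
We state the rounding in the generality needed later. We are given $W\subseteq V$, costs $c_u\ge0$ and values $x_u\ge0$ for $u\in N[W]$, and for every $v\in W$ a set $N_v\subseteq N[v]$ with $x(N_v)\ge1$. Let $\sigma=4/5$ if $\alpha\ge3$, and $\sigma=1$ if $\alpha=2$. For $z\in[0,1]$ define
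\[
p(z)=\max\{\sigma z,\ 2z-1\},\qquad q(z)=1-p(z).
\]
The function $q$ is concave and decreasing, with $q(0)=1$, $q(1)=0$, and $q(z)\le e^{-\sigma z}$.

\begin{algorithm}[h]
\caption{Rounding}\label{alg:round}
\begin{algorithmic}[1]
\State $z_u\gets\min\{1,\alpha x_u\}$ for every $u\in N[W]$
\State Sample each $u\in N[W]$ independently with probability $p(z_u)$, and output the sampled vertices
\State For each $v\in W$ with no sampled vertex in $N_v$, also output a cheapest vertex of $N_v$
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}
The output of Algorithm~\ref{alg:round} dominates $W$, and its expected cost is at most
\[
\Psi=\sum_u c_u\,p(z_u)+\sum_{v\in W}\Big(\min_{u\in N_v}c_u\Big)\prod_{u\in N_v}q(z_u).
\]
For $\delta>0$ let $\phi(\delta)=e^{-\sigma\delta}\,q(\max\{0,1-\delta\})$, and let $\mu=\sup_{\delta>0}\frac{(\alpha+1)\phi(\delta)^\alpha}{\alpha\delta}$.

\begin{claim}\label{c:calc}
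If $\alpha\ge3$ then $\mu\le1/5$. If $\alpha=2$ then $\mu\le3/(4e)$.
\end{claim}
\begin{proof}
If $\alpha=2$ then $\phi(\delta)\le\delta e^{-\delta}$, so $\mu\le\frac32\max_\delta\delta e^{-2\delta}=\frac3{4e}$.

Let $\alpha\ge3$. Since $\phi\le1$ and $(\alpha+1)/\alpha\le4/3$, it suffices to show $\phi(\delta)^3/\delta\le3/20$. Here
$\phi(\delta)=e^{-4\delta/5}\min\{2\delta,(1+4\delta)/5,1\}$.
On $(0,1/6]$ the function $\phi(\delta)^3/\delta=8\delta^2e^{-12\delta/5}$ is increasing. On $[1/6,1]$ its logarithmic derivative is
\[
\frac{12}{1+4\delta}-\frac{12}5-\frac1\delta=-\frac{48\delta^2-28\delta+5}{5\delta(1+4\delta)},
\]
which is negative because $28^2<4\cdot48\cdot5$. On $[1,\infty)$ it is clearly decreasing. The maximum is therefore at $\delta=1/6$, where the value is $\frac29e^{-2/5}$. This is less than $3/20$, since $e^{2/5}>1.49$.
\end{proof}

\begin{claim}\label{c:round}
$\Psi\le\rho_\alpha\sum_uc_ux_u$.
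\end{claim}
\begin{proof}
Fix $v\in W$. If $z_u=1$ for some $u\in N_v$, the term of $v$ in $\Psi$ is zero. Otherwise $z(N_v)=\alpha x(N_v)\ge\alpha$. Let $I=N_v\cap\In(v)$, $s=z(I)$ and $\delta=s/\alpha$. The set $N_v\setminus I$ has at most $\alpha$ members, each with $z_u<1$, so $s>0$.

Pad the values $z_u$, $u\in N_v\setminus I$, with zeros to obtain exactly $\alpha$ numbers. Their mean is at least $\max\{0,1-\delta\}$. By the AM--GM inequality, and since $q$ is concave and decreasing,
\[
\prod_{u\in N_v\setminus I}q(z_u)\le q(\max\{0,1-\delta\})^\alpha .
\]
For any $u\in I$, the factors from $I\setminus\{u\}$ have product at most $e^{-\sigma(s-z_u)}$. Hence
\[
\prod_{u'\in N_v}q(z_{u'})\le q(z_u)\,e^{\sigma z_u}\,\phi(\delta)^\alpha\qquad\text{for every }u\in I.
\]
The least cost in $N_v$ is at most the weighted average $\sum_{u\in I}c_uz_u/s$. So the term of $v$ is at most
\[
\sum_{u\in I}c_u\,z_uq(z_u)e^{\sigma z_u}\,\frac{\phi(\delta)^\alpha}{\alpha\delta}
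\le\frac{\mu}{\alpha+1}\sum_{u\in\In(v)}c_u\,z_uq(z_u)e^{\sigma z_u}.
\]
Each $u$ lies in at most $\alpha+1$ sets $\In(v)$. Therefore $\Psi\le\sum_uc_uf(z_u)$, where
$f(z)=p(z)+\mu zq(z)e^{\sigma z}$.

We now use Claim~\ref{c:calc} and $q(z)e^{\sigma z}\le1$. If $\alpha=2$, then $f(z)\le(1+\frac3{4e})z$. If $\alpha\ge3$ and $z\le5/6$, then $f(z)\le\frac45z+\frac15z=z$. If $\alpha\ge3$ and $z\ge5/6$, then
\[
f(z)\le2z-1+\tfrac25e^{4/5}(1-z)\le z,
\]
because $e^{4/5}<5/2$. In all cases $f(z_u)\le\rho_\alpha x_u$.
\end{proof}

The expression $\Psi$ is multilinear in the sampling probabilities. We can thus fix them to $0$ or $1$ one at a time without increasing $\Psi$, which makes the rounding deterministic. Apply this to an optimal solution of $\LP(V,w)$ with $N_v=N[v]$. Every guess of $\alpha$ yields a dominating set, so we try all guesses and keep the lightest result. This proves the first part of Theorem~\ref{thm:central}.

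\section{Linear time $(\rho_\alpha+\eps)$-approximation for MDS}\label{sec:linear}

This section proves the second part of Theorem~\ref{thm:central}. We reduce MDS to instances of the following kind.

\begin{definition}
A pair $(W,c)$ is \emph{$k$-bounded} if $1/k\le c_u\le1$ and $|N[u]\cap W|\le k$ for all $u\in N[W]$.
\end{definition}

Summing the LP constraints shows that a $k$-bounded pair satisfies $|W|\le k^2\,\LP(W,c)$.

\subsection{Solving the LP of a bounded instance}

A \emph{saturating matching} of an indexed family of nonempty sets gives each set a value $\xi\ge0$, subject to two conditions. The sets containing any one element have total value at most $1$, and every set has an element for which this total is at least $1/2$. A maximal subfamily of disjoint sets is an example. The next claim is a multiplicative weights argument in the style of~\cite{GK07,KMW06}. We phrase it in terms of matchings so that Section~\ref{sec:rand} can reuse it.

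\begin{algorithm}[h]
\caption{Fractional solution of a $k$-bounded instance, with accuracy $\gamma\in(0,1/2]$}\label{alg:lp}
\begin{algorithmic}[1]
\State $R\gets\lceil\gamma^{-2}(1+\ln(k^2/\gamma))\rceil$, and $X_u\gets0$ for all $u$
\Statex Call $v\in W$ \emph{open} while $X(N[v])<R$. Let $\pi_v=(1+\gamma)^{-X(N[v])}$ if $v$ is open, and $\pi_v=0$ otherwise.
\Statex Let $\theta_j=k^2(1+\gamma)^{-j}$, and let $J$ be least with $\theta_J\le(1+\gamma)^{-R}$.
\For{phase $j=1,\dots,J$}
\For{$2kR$ steps}
\State Call $u\in N[W]$ \emph{eligible} if $\pi(N[u])>\theta_jc_u$
\State Find a saturating matching $(\xi_u)$ of the sets $\{v\in N[u]:v\text{ open}\}$, for eligible $u$
\State $X_u\gets X_u+\xi_u$ for every eligible $u$
\EndFor
\EndFor
\State Return $x=X/R$
\end{algorithmic}
\end{algorithm}

\begin{claim}\label{c:lp}
Algorithm~\ref{alg:lp} makes $\poly(k/\gamma)$ steps and returns a feasible solution of cost at most $(1+7\gamma)\LP(W,c)$.
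\end{claim}
\begin{proof}
The number of steps is immediate. Write $\LP=\LP(W,c)$, and assume $W\neq\emptyset$.

We first show that $\pi(N[u])\le\theta_jc_u$ for all $u\in N[W]$ after phase $j$. For $j=0$ this follows from $k$-boundedness. The values $\pi_v$ only decrease, so a vertex $u$ that is eligible at the end of a phase was eligible in all of its $2kR$ steps. Each step raised $X(N[v])$ by at least $1/2$ for some open $v\in N[u]$, and $2R$ such raises close $v$. So no vertex of $N[u]$ is still open, a contradiction. After phase $J$, an open vertex $v$ would have $\pi_v>\theta_J\ge\theta_Jc_v$. Hence none is open, and $x$ is feasible.

Consider a step of phase $j$, and let $\Phi>0$ and $\Phi'$ be the values of $\pi(W)$ before and after it. The bound for phase $j-1$ and weak duality give $\Phi\le(1+\gamma)\theta_j\LP$. For $t\in[0,1]$ we have $1-(1+\gamma)^{-t}\ge\gamma t/(1+\gamma)$, and $\xi(N[v])\le1$ for open $v$. So the cost added in this step is
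\[
\sum_uc_u\xi_u\le\frac1{\theta_j}\sum_v\pi_v\,\xi(N[v])\le\frac{1+\gamma}{\gamma\theta_j}(\Phi-\Phi')\le\frac{(1+\gamma)^2}{\gamma}\cdot\frac{\Phi-\Phi'}{\Phi}\cdot\LP .
\]
Let $\Phi^*=\gamma k^{-2}(1+\gamma)^{-R}|W|$, and consider the steps that begin with $\Phi\ge\Phi^*$. The ratio $(\Phi-\Phi')/\Phi$ is at most $1$ in the last of them and at most $\ln(\Phi/\Phi')$ in the others. These ratios therefore sum to at most
$1+\ln(|W|/\Phi^*)\le\gamma^2R+\gamma R$,
and these steps cost at most $(1+\gamma)^3R\cdot\LP$.

Once $\Phi<\Phi^*$, at most $\gamma|W|/k^2\le\gamma\LP$ vertices are open. Every later unit of $\xi$ costs at most $1$ and covers an open vertex, and a vertex receives at most $R+1$ units in steps that it begins open. So the later steps cost at most $2\gamma R\cdot\LP$. Finally, $(1+\gamma)^3+2\gamma\le1+7\gamma$.
\end{proof}

\subsection{Algorithm}

Since $\rho_\alpha$ is increasing, we may take $\alpha$ to be the larger of $2$ and the true arboricity. Let $\hat\alpha$ be the larger of $2$ and the degeneracy of $G$. It is found in linear time by repeatedly deleting a vertex of least degree, and $\alpha\le\hat\alpha\le2\alpha$. Let $k=\lceil20\hat\alpha^2/\eps\rceil$ and $H_k=1+\frac12+\dots+\frac1k$.

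\paragraph{Voting}
Start with $S=\emptyset$ and scan the vertices once. If the current vertex $v$ is not dominated by $S$, it votes for every vertex of $N[v]$. A vertex joins $S$ as soon as it has $k$ votes. At the end, let $W=V\setminus N[S]$, let $y_v=1/k$ if $v$ voted and $y_v=0$ otherwise, and let $c_u=1-y(N[u])$.

A vertex of $S$ gets no further votes, so $c_u=0$ on $S$ and $c_u\ge1/k$ elsewhere. Every vertex of $W$ voted, and $N[W]\cap S=\emptyset$. Hence $(W,c)$ is $k$-bounded.

\paragraph{Completion}
We compute a set $D'\subseteq N[W]$ that dominates $W$, and output $D=S\cup D'$.
\begin{itemize}
\item If $4H_k\le\hat\alpha$, we proceed greedily. The \emph{gain} of $u$ is the number of undominated vertices in $N[u]\cap W$, divided by $c_u$. We repeatedly add a vertex whose gain is at least half the largest gain.
\item Otherwise, we run Algorithm~\ref{alg:lp} with $\gamma=\eps/(28\hat\alpha)$, using maximal families of disjoint sets as the matchings. Then $X$ is integral, so we can choose sets $N_v\subseteq N[v]$ with $|N_v|\le R$ and $x(N_v)\ge1$. We run the deterministic version of Algorithm~\ref{alg:round} for each guess $2,\dots,\hat\alpha$ of $\alpha$, and keep the cheapest result.
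\end{itemize}

\subsection{Analysis}

\subsubsection{Approximation ratio analysis}
In both cases $c(D')\le(\rho_\alpha+\eps/2)\LP(W,c)$. In the second case this follows from Claims~\ref{c:round} and~\ref{c:lp}, as $\rho_\alpha\le2\hat\alpha$. In the first case we argue as in~\cite{Chv79}. Split the cost of each chosen vertex equally among the vertices it newly dominates. A vertex of $N[u]\cap W$ that gets dominated while $i$ vertices of this set are undominated is charged at most $2c_u/i$. So $N[u]\cap W$ is charged at most $2H_kc_u$ in total. By weak duality $c(D')\le2H_k\LP(W,c)$, and $2H_k\le\hat\alpha/2\le\alpha$.

Since $1=c_u+y(N[u])$ for every $u$, Claims~\ref{c:count} and~\ref{c:dual} give
\[
|D|\le c(D')+\alpha\,y(V)+\frac{\alpha+1}k|D|,\qquad\qquad \OPT\ge\LP(W,c)+y(V).
\]
Thus $(1-\frac{\alpha+1}k)|D|\le(\rho_\alpha+\eps/2)\OPT$. We have $\frac{\alpha+1}k\le\frac{\eps}{12\hat\alpha}$ and $\rho_\alpha+\eps/2\le2\hat\alpha$, so $|D|\le(\rho_\alpha+\eps)\OPT$.

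\subsubsection{Running time analysis}
The voting scans each neighborhood $O(1)$ times. For the greedy completion, keep the vertices of positive gain in buckets according to $\lfloor\log_2(\text{gain})\rfloor$. Gains only decrease. There are $O(n+m)$ updates, and each one deletes a vertex or moves it down by at most one bucket. So this case takes linear time.

In the other case $\hat\alpha<4(1+\ln k)$, which forces $\hat\alpha=O(\log(2/\eps))$. Then $k$, $1/\gamma$ and $R$ are all $\poly(1/\eps)$. A step of Algorithm~\ref{alg:lp} takes $O(n+m)$ operations on numbers of $\poly(1/\eps)$ bits. In the rounding, each vertex occurs in at most $k$ of the products in $\Psi$, each with at most $R$ factors, so its probability is fixed in $\poly(1/\eps)$ time. This completes the proof of Theorem~\ref{thm:central}.

\section{Deterministic distributed $(1+\eps)(2\alpha+1)$-approximation for MDS}\label{sec:det}

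This section proves Theorem~\ref{thm:det}.

\subsection{A bidding subroutine}

The subroutine runs on a bipartite network of \emph{clients} and \emph{servers}. Client $v$ has a possibly empty \emph{list} $F_v$ of servers and a \emph{cap} $\kappa_v>0$. Server $u$ is on at most $d$ lists, and has a weight $w_u$ with $w_u\ge\kappa_v$ whenever $u\in F_v$. Algorithm~\ref{alg:bid} computes a value $y_v$ for each client and a set $S$ of servers. The \emph{load} of $u$ is $\sum_{v:\,u\in F_v}y_v$.

\begin{algorithm}[h]
\caption{Bidding with surcharges, with integer parameter $Q\ge2$}\label{alg:bid}
\begin{algorithmic}[1]
\State $r\gets\lceil\log_Qd\rceil$ and $S\gets\emptyset$; every client is active, with $y_v\gets0$ and bid $b_v\gets\kappa_v/Q^{r+2}$
\For{$r+3+Q^5$ iterations}
\State Let $B_u$ be the total bid of the active clients that list $u$; call $u$ \emph{busy} if $B_u>w_u/Q^2$
\ForAll{active clients $v$ in parallel}
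\State Pay $b_v$ to every server of $F_v$, and set $y_v\gets y_v+b_v$
\If{at most $|F_v|/Q^3$ servers of $F_v$ are busy}
\State Pay a \emph{surcharge} $Q^2b_v$ to every busy server of $F_v$, then \emph{raise} the bid: $b_v\gets Qb_v$
\EndIf
\EndFor
\State Every server $u$ that has received at least $w_u$ so far, surcharges included, joins $S$
\State Every client $v$ with $F_v\cap S\ne\emptyset$ or $y_v\ge\kappa_v$ becomes inactive
\EndFor
\end{algorithmic}
\end{algorithm}

Once the servers know the caps of their clients, an iteration takes $O(1)$ rounds of $O(1)$-bit messages.

\begin{claim}\label{c:bid}
At the end of Algorithm~\ref{alg:bid}:
\begin{enumerate}
\item Every client has $F_v\cap S\neq\emptyset$ or $y_v\ge\kappa_v$.
\item Every client has $y_v\le2\kappa_v$, and every server has load at most $(1+2/Q)w_u$.
\item $w(S)\le\sum_vy_v|F_v\cap S|+\frac1Q\sum_vy_v|F_v|$.
\item If all lists have fewer than $Q^3$ members, then every $u\in S$ has load at least $w_u$.
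\end{enumerate}
\end{claim}
\begin{proof}
A busy server receives more than $w_u/Q^2$, and a server in $S$ has no active clients. So each server is busy at most $Q^2$ times. When an active client $v$ does not raise, more than $|F_v|/Q^3$ of its servers are busy. This can therefore happen at most $Q^5$ times. After $r+2$ raises the bid equals $\kappa_v$, and one more payment makes $v$ inactive. This proves item~1. It also shows that $y_v$ never grows by more than $\kappa_v$ at once, so $y_v\le2\kappa_v$.

To bound the load, we show that $B_u\le2w_u/Q$ in every iteration $t$ that begins with $u\notin S$. In the first iteration $B_u\le dw_u/Q^{r+2}\le w_u/Q^2$, so $u$ is not busy. For $t>1$, let $t_0<t$ be the last earlier iteration in which $u$ was not busy. In iteration $t_0+1$ we have $B_u\le w_u/Q$. In each iteration strictly between $t_0$ and $t$, a client of $u$ that raises adds less than $Qb_v$ to $B_u$ and pays $u$ a surcharge of $Q^2b_v$. These surcharges total less than $w_u$, because $u\notin S$. So $B_u$ grows by at most another $w_u/Q$. The load of $u$ is below $w_u$ before the last iteration that increases it, and item~2 follows.

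In one iteration, client $v$ pays surcharges of at most $(|F_v|/Q^3)\,Q^2b_v=|F_v|b_v/Q$. Its surcharges thus total at most $|F_v|y_v/Q$. Each $u\in S$ has received at least $w_u$, which gives item~3. Under the hypothesis of item~4, a client raises only when none of its servers is busy, so no surcharge is ever paid.
\end{proof}

Claim~\ref{c:bid} also applies to weighted set cover with sets of size at most $d$ and frequency at most $f$. Let each element list the sets that contain it, with the least of their weights as its cap. Then $S$ is a cover of weight at most $(1+O(1/Q))f$ times the optimum. With $Q=\lceil\log^{1/6}d\rceil$ this takes $O(\log d/\log\log d)$ rounds for every $f$, whereas the round bound of~\cite{BEKS19} grows with $f$.

\subsection{Algorithm}

Let $C_0$ be a sufficiently large absolute constant, and set
\[
d=\max\big\{\Delta+1,\,2^{\lceil(C_0/\eps)^{11}\rceil}\big\},\quad K=\lceil(\log_2d)^{1/11}\rceil,\quad \beta=1+\frac1K,\quad L=K^2,\quad M=d^{1/L}.
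\]
Then $K\ge C_0/\eps\ge100$. Since $\log_2d\ge(K-1)^{11}$ and $\beta^K\ge2$, we have
\begin{equation}\label{eq:par}
M\ge K^8\qquad\text{and}\qquad\beta^{L-1}\ge2^{K-1}\ge4K^2 .
\end{equation}

\paragraph{Stage 1: local estimates and lists}
This stage is a truncated form of the distributed core computation of~\cite{MPM13,CSS21}, which is related to the peeling of~\cite{BE10}. Let $V_i=\{v:2^i\le\tau_v<2^{i+1}\}$. The bipartite graph $G_i$ has a node $v$ for each $v\in V_i$, a separate node $u^i$ for each $u\in N[V_i]$, and an edge between $v$ and $u^i$ whenever $u\in N[v]$. Each edge of $G$ carries two edges of these graphs, so all $G_i$ can be simulated at once.

For each node $x$ of $G_i$, set $h_0(x)=\infty$. For $t=1,\dots,T$, where $T=\lceil\log_K(4d^7)\rceil$, let $h_t(x)$ be the largest integer $h$ such that at least $h$ neighbors $x'$ of $x$ have $h_{t-1}(x')\ge h$. By induction, $1\le h_t(x)\le h_{t-1}(x)$. Let $a(x)=h_T(x)$, and let $t(x)$ be the first $t$ with $h_t(x)=a(x)$. The \emph{label} of $x$ is the pair $(a(x),t(x))$, and labels are compared lexicographically. For $v\in V_i$ define
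\[
a_v=a(v),\qquad F_v=\{u\in N[v]:\text{the label of }u^i\text{ is at least the label of }v\}.
\]

\paragraph{Stage 2: bidding}
Run Algorithm~\ref{alg:bid} with $Q=K^2$, the lists $F_v$, and the caps $\kappa_v=\tau_v/(Ka_v)$. Every vertex acts as both a client and a server. Let $y$ and $S$ be the result, and let $W=V\setminus N[S]$.

\paragraph{Stage 3: small steps}
Algorithm~\ref{alg:finish} continues to increase a copy $\hat y$ of $y$, and then chooses the output $D$. The \emph{level} of $v\in W$ is $\lfloor\log_\beta(\hat y_v/\tau_v)\rfloor$. A \emph{blocking pair} of an active vertex $v$ is a pair $(u,v')$ such that $v,v'\in N[u]$, and $v'$ is active and has a smaller level than $v$. Let $n_v\le d^2$ be the current number of blocking pairs of $v$, and let $\bar n_v$ be the least power of two that is at least $n_v$.

\begin{algorithm}[h]
\caption{Stage 3}\label{alg:finish}
\begin{algorithmic}[1]
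\State $\hat y\gets y$; the vertices of $W$ are active
\For{$L$ phases}
\State Every $u$ with $\hat y(N[u])\ge w_u$ and with an active vertex in $N[u]$ gets a \emph{rank}: the least level of an active vertex in $N[u]$
\State Every active $v$ with a ranked vertex in $N[v]$ becomes inactive (\emph{frozen})
\For{$2L+1$ repetitions}
\State Every active $v$ sends a charge $\tau_v/\bar n_v$ to $v'$ for each of its blocking pairs $(u,v')$
\State Every active $v'$ that received at least $M\tau_{v'}$ in this repetition becomes inactive (\emph{evicted})
\EndFor
\State Every active $v$ with no blocking pair sets $\hat y_v\gets\beta\hat y_v$
\EndFor
\State Every $v\in W$ with a ranked vertex in $N[v]$ votes for one such vertex of least rank
\State $D\gets S\cup\{u:\text{the voters of $u$ have total $\tau$-value at least }w_u\}$
\State Every $v$ that is still undominated adds to $D$ a vertex of $N[v]$ of weight $\tau_v$
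\end{algorithmic}
\end{algorithm}

A vertex is ranked at most once, since its closed neighborhood has no active vertex afterwards. Giving each vertex a single vote is also how~\cite{LW10,AF26} cope with unknown $\alpha$.

\subsection{Analysis}

The last line of Algorithm~\ref{alg:finish} ensures that $D$ is a dominating set.

\subsubsection{Running time analysis}
The three stages take $O(\log_Kd)$, $O(\log_Kd+K^{10})$ and $O(K^4)$ rounds. The total is $O(\log d/\log\log d)$, which is within the bound of Theorem~\ref{thm:det}.

All messages are short. After $v$ announces $\tau_v$ and $a_v$, its neighbors can track $y_v$, $\hat y_v$ and the level of $v$ from $O(1)$ bits per round. To compute $n_v$, each $u\in N[v]$ tells $v$ how many active vertices of $N[u]$ have a smaller level. To deliver the charges, $v$ announces $\bar n_v$, and each $u$ sends each $v'\in N[u]$ the sum of the charges routed to it through $u$. The denominators are powers of two of size at most $2n^2$, so this sum has $O(\log n)$ bits.

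\subsubsection{Approximation ratio analysis}
Call $v$ \emph{bad} if $a_v\ge4K\alpha$, and \emph{good} otherwise. Let $\Bad$ be the set of bad vertices.

\begin{claim}\label{c:lists}
Stage 1 guarantees the following.
\begin{enumerate}
\item $|F_v|\le a_v$ for every $v$.
\item $\sum_{v\in N[u]:\,u\notin F_v}\tau_v/a_v\le4w_u$ for every $u$.
\item $\tau(\Bad)\le\OPT/d^5$.
\end{enumerate}
\end{claim}
\begin{proof}
Let $x$ be a node of $G_i$ and $t=t(x)$. Every neighbor $x'$ whose label is at least that of $x$ has $h_{t-1}(x')>a(x)$. Since $h_t(x)=a(x)$, there are at most $a(x)$ such neighbors. For $x=v$ this is item~1.

For $x=u^i$, it shows that at most $a(u^i)$ vertices $v\in V_i\cap N[u]$ have $u\notin F_v$. Each of them has $a_v\ge a(u^i)$ and $\tau_v<2^{i+1}$, so together they contribute at most $2^{i+1}$. Only classes with $2^i\le w_u$ meet $N[u]$, and item~2 follows.

For item~3, direct the edge $vu^i$ away from $v$ if $u\in\Out(v)$, and away from $u^i$ otherwise. All out-degrees are at most $\alpha+1\le2\alpha$, so any set $X$ of nodes spans at most $2\alpha|X|$ edges. Let $X_t$ be the set of nodes of $G_i$ with $h_t\ge4K\alpha$. Then $X_t\subseteq X_{t-1}$, and each node of $X_t$ has at least $4K\alpha$ neighbors in $X_{t-1}$. Hence $4K\alpha|X_t|\le4\alpha|X_{t-1}|$. As $|X_0|\le2d|V_i|$, we get $|X_T|\le|V_i|/(2d^6)$, and so $\tau(\Bad\cap V_i)\le\tau(V_i)/d^6$. Now sum over $i$ and use Claim~\ref{c:dual}.
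\end{proof}

\begin{claim}\label{c:stage2}
Stage 2 guarantees the following.
\begin{enumerate}
\item $y(N[u])\le(1+10/K)w_u$ for every $u$. In particular, $y(V)\le2\,\OPT$.
\item $\sum_{u\in C}y(N[u])\le\alpha\,y(N[C])+\frac{10}Kw(C)$ for every $C\subseteq V$.
\item $w(S)\le\sum_{u\in S}y(N[u])+\frac{9\alpha}K\OPT$.
\item Every good $v\in W$ has $y_v\ge\tau_v/(4K^2\alpha)$.
\end{enumerate}
\end{claim}
\begin{proof}
Claim~\ref{c:bid} gives $y_v\le2\tau_v/(Ka_v)$. By Claim~\ref{c:lists}, the vertices that do not list $u$ contribute at most $8w_u/K$ to $y(N[u])$. The others contribute at most $(1+2/K^2)w_u$. This proves item~1.

For item~2, we sum $y_v$ over the pairs $(v,u)$ with $u\in C\cap N[v]$, in three groups.
\begin{itemize}
\item The pairs with $u\notin F_v$ contribute at most $8w(C)/K$.
\item Consider the pairs with $u\in F_v$ for which $a_v\le\alpha$ or $u\in\Out(v)$. Each $v$ is in at most $\alpha$ of them, so they contribute at most $\alpha\,y(N[C])$.
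\item The remaining pairs have $u\in\In(v)$ and $a_v\ge\alpha+1$, so $y_v\le2w_u/(K(\alpha+1))$. Each $u$ is in at most $\alpha+1$ of them, so they contribute at most $2w(C)/K$.
\end{itemize}

For item~3, the surcharge term in Claim~\ref{c:bid} is at most
\[
\frac1{K^2}\sum_vy_va_v\le\frac{4\alpha}K\,y(V)+\tau(\Bad)\le\frac{9\alpha}K\OPT .
\]
Item~4 holds because every $v\in W$ has $F_v\cap S=\emptyset$, and hence $y_v\ge\kappa_v$.
\end{proof}

In Stage 3, the sum $\hat y(N[u])$ can grow only while it is below $w_u$, and then by a factor of at most $\beta$. So at the end
\begin{equation}\label{eq:feas}
\hat y(N[u])\le(1+10/K)w_u\ \text{ for all }u,\qquad\text{and}\qquad\hat y(V)\le(1+10/K)\OPT .
\end{equation}

Let $\ell^*=\lceil\log_\beta\frac1{2\alpha+1}\rceil$. A vertex of level at least $\ell^*$ has $\tau_v\le(2\alpha+1)\hat y_v$, so it can pay for its own domination. Let $Z$ consist of the evicted vertices and the vertices that end active with level below $\ell^*$.

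\begin{claim}\label{c:evict}
$\tau(Z)\le\frac{2\alpha}K\OPT$.
\end{claim}
\begin{proof}
By Claims~\ref{c:lists} and~\ref{c:stage2}, $\tau(W)\le4K^2\alpha\,y(V)+\tau(\Bad)\le9K^2\alpha\,\OPT$. The charges in one repetition total at most $\tau(W)$, so the vertices evicted in it have $\tau$-value at most $\tau(W)/M$. There are at most $3K^4$ repetitions in all. By~\eqref{eq:par}, the evicted vertices contribute at most $27K^6\alpha\,\OPT/M\le\alpha\,\OPT/K$.

Let $\ell_0=\lfloor\log_\beta\frac1{4K^2\alpha}\rfloor$. Let $A_t$ be the set of vertices that, after $t$ phases, are active and have level below $\ell_0+t$. Then $A_0\subseteq\Bad$ by Claim~\ref{c:stage2}. By~\eqref{eq:par}, $\ell_0+L\ge\ell^*$, so the rest of $Z$ lies in $A_L$.

Let $v\in A_{t+1}\setminus A_t$. Throughout phase $t+1$, the vertex $v$ is active with level exactly $\ell_0+t$, so all its blocking pairs end in $A_t$. It does not advance, so $n_v\ge1$ after all $2L+1$ repetitions. Before them, $n_v\le d^2=M^{2L}$. Hence in some repetition more than a $1/M$ fraction of its blocking pairs survives. In that repetition, $v$ sends at least $\tau_v/(2M)$ to vertices of $A_t$ that are not evicted in it.

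In any one repetition, the vertices of $A_t$ that are not evicted receive at most $M\tau(A_t)$ in total. Therefore
\[
\tau(A_{t+1})\le\big(1+2(2L+1)M^2\big)\,\tau(A_t)\le M^3\,\tau(A_t).
\]
It follows that $\tau(A_L)\le d^3\tau(\Bad)\le\OPT/d^2\le\OPT/K$.
\end{proof}

Let $P$ be the set of vertices of rank less than $\ell^*$, and let $C=S\cup P$. The union is disjoint, since a ranked vertex lies in $N[W]$. Let $U=V\setminus N[C]=W\setminus N[P]$.

\begin{claim}\label{c:output}
$w(D)\le w(C)+(2\alpha+1)\,\hat y(U)+\tau(Z)$.
\end{claim}
\begin{proof}
A ranked vertex $u$ and its voters together add to $D$ at most the smaller of $w_u$ and the total $\tau$-value of these voters. We use the first bound for $u\in P$ and the second for $u\notin P$. A vertex $v\in W$ that does not vote adds at most $\tau_v$. Every vertex of $W\cap N[P]$ votes for a member of $P$. So $w(D)\le w(S)+w(P)+\tau(U)$.

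Let $v\in U\setminus Z$. If $v$ ends active, its level is at least $\ell^*$ by the definition of $Z$. Otherwise $v$ was frozen by a vertex $u\in N[v]$ whose rank is at most the level of $v$. Since $u\notin P$, this level is again at least $\ell^*$. In both cases $\tau_v\le(2\alpha+1)\hat y_v$.
\end{proof}

\begin{claim}\label{c:core}
$(1-\frac{39}K)\,w(C)\le(2\alpha+1)\big(\hat y(N[C])+\frac9K\OPT\big)$.
\end{claim}
\begin{proof}
Let $y^+=\hat y-y$. We first show that $y^+_v\le\beta^2w_u/(2\alpha+1)$ for all $u\in P$ and $v\in N[u]$. When $u$ was ranked, some $v_0\in N[u]$ was active with level at most $\ell^*-1$, and $\hat y$ did not change on $N[u]$ afterwards. Suppose $y^+_v>0$. Just before the last increase of $\hat y_v$, the vertex $v_0$ was active and $(u,v_0)$ was not a blocking pair of $v$. So $v$ had level at most $\ell^*-1$ then, and its final level is at most $\ell^*$. Thus $y^+_v\le\hat y_v\le\beta^{\ell^*+1}\tau_v\le\beta^2w_u/(2\alpha+1)$.

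Every $u\in P$ has $w_u\le y(N[u])+y^+(N[u])$. We apply items~3 and~2 of Claim~\ref{c:stage2} to $y$, and Claim~\ref{c:count} to $y^+$:
\begin{align*}
w(C)&\le\sum_{u\in C}y(N[u])+\sum_{u\in P}y^+(N[u])+\frac{9\alpha}K\OPT\\
&\le\alpha\,\hat y(N[C])+\Big(\frac{10}K+\beta^2\,\frac{\alpha+1}{2\alpha+1}\Big)w(C)+\frac{9\alpha}K\OPT .
\end{align*}
The coefficient of $w(C)$ on the right is at most $\frac{\alpha+1}{2\alpha+1}+\frac{13}K$. Move this term to the left and multiply by $(2\alpha+1)/\alpha$, which is at most $3$.
\end{proof}

The sets $N[C]$ and $U$ partition $V$. So Claims~\ref{c:evict}, \ref{c:output} and~\ref{c:core}, together with~\eqref{eq:feas}, give
\[
w(D)\le\big(1+O(1/K)\big)(2\alpha+1)\,\OPT
\]
with an absolute hidden constant. Since $K\ge C_0/\eps$, this proves Theorem~\ref{thm:det}.

\section{Randomized distributed $(\rho_\alpha+\eps)$-approximation for MDS}\label{sec:rand}

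This section proves Theorem~\ref{thm:rand}. We follow the plan of Section~\ref{sec:linear}, with the bidding in place of the voting. All weights are $1$, and $\alpha$ is fixed, so every vertex can tell whether it is good. Let $k\ge\alpha$ be a large constant depending on $\alpha$ and $\eps$. We use the parameters of Section~\ref{sec:det}, with $d$ large enough that $K\ge k$.

\subsection{Algorithm}
\begin{enumerate}
\item Run Stages 1 and 2 of Section~\ref{sec:det}, and set $\hat y=y$. At all later times, $S'$ denotes the set $S\cup\{u:\hat y(N[u])\ge1-1/k\}$.
\item Repeat $L$ times: every good $v\notin N[S']$ with $\hat y_v<1/k$ sets $\hat y_v\gets\beta\hat y_v$.
\item Let $W'$ be the set of good vertices outside $N[S']$, and let $c_u=\max\{0,1-\hat y(N[u])\}$. Run Algorithm~\ref{alg:lp} on $(W',c)$ with $\gamma=1/k$. Round its result to a set $D'$ by Algorithm~\ref{alg:round}, with $N_v=N[v]$.
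\item Output $S'\cup D'\cup\Bad$.
\end{enumerate}

\subsection{Analysis}
The output is always a dominating set. By Claim~\ref{c:stage2} and~\eqref{eq:par}, every $v\in W'$ has $\beta^Ly_v\ge1/\alpha$, and hence $\hat y_v\ge1/k$. Every $u\in N[W']$ has $\hat y(N[u])<1-1/k$. So $(W',c)$ is $k$-bounded.

\subsubsection{Running time analysis}
Algorithm~\ref{alg:lp} makes a constant number of steps, and the rounding takes $O(1)$ rounds. It remains to compute a saturating matching in $O(\log d/\log\log d)$ rounds. Run Algorithm~\ref{alg:bid} with $Q=K^2$ and all caps and weights equal to $1$. The clients are the eligible vertices, and each lists the open vertices in its closed neighborhood.

The lists are nonempty and have at most $k<Q^3$ members. By Claim~\ref{c:bid}, all loads are at most $2$, and every client lists a server of load at least $1$. Halving the client values thus gives a saturating matching. All its values are multiples of $1/(2Q^{r+2})$, so $X_u$ and $X(N[v])$ can be sent with $O(\log d)$ bits.

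\subsubsection{Approximation ratio analysis}
Inequality~\eqref{eq:feas} holds here for the same reason as before. With Claim~\ref{c:dual}, it gives
\[
\LP(W',c)+\hat y(V)\le\sum_{u\in D^*}\big(c_u+\hat y(N[u])\big)\le(1+10/k)\,\OPT .
\]
Let $C=S'\cup D'$. We have $1\le\hat y(N[u])+1/k$ for $u\in S'\setminus S$, and $1=\hat y(N[u])+c_u$ for $u\in D'$. Also $\hat y_v-y_v\le2/k$ for all $v$. Applying Claim~\ref{c:stage2} to $y$ and Claim~\ref{c:count} to $\hat y-y$, we get
\begin{align*}
|C|&\le c(D')+\sum_{u\in C}\hat y(N[u])+\frac{|C|}k+\frac{9\alpha}k\OPT\\
&\le c(D')+\alpha\,\hat y(V)+\frac{2\alpha+13}k|C|+\frac{9\alpha}k\OPT .
\end{align*}
By Claims~\ref{c:round} and~\ref{c:lp}, $\mathbb E[c(D')]\le(1+7/k)\rho_\alpha\LP(W',c)$. Finally, $|\Bad|\le\OPT/d^5$. The expected size of the output is therefore at most $(1+O(\alpha/k))\rho_\alpha\OPT$. Taking $k$ large enough proves Theorem~\ref{thm:rand}.

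\section{Optimality of the distributed approximation factors}\label{sec:lower}

This section proves Theorem~\ref{thm:lower}. The degrees in both constructions do not depend on $n$, so the algorithm runs for a constant number $T$ of rounds.

\paragraph{Deterministic algorithms}
Place $n$ vertices on a line and join those at distance at most $\alpha$. The edges of each length form a forest, so the arboricity is at most $\alpha$. The optimum is $\lceil n/(2\alpha+1)\rceil$. Number the ports of each vertex by offset. Away from the ends of the line, the output of a vertex is then a function of the $s=2\alpha(T+1)+1$ identifiers centered at it.

Color each $s$-subset of $\{1,\dots,n\}$ by the output obtained when it is listed in increasing order. Fix $b\ge s+2\alpha$. By Ramsey's theorem, all but $O_{s,b}(1)$ identifiers can be partitioned into monochromatic sets of size $b$. Place these sets consecutively on the line, each in increasing order. The middle $b-s+1$ vertices of each set give the same output. They include a whole closed neighborhood, so they all join the dominating set. The output thus has size at least $(1-s/b)n-O_{s,b}(1)$. Letting $n$ and then $b$ grow gives the bound $2\alpha+1$.

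\paragraph{Randomized algorithms}
Fix $\eta\in(0,1)$ and a large integer $g$, and take $N$ points, where $N$ is a large multiple of $\alpha g$. Choose $g$ partitions of the points into \emph{small blocks} of size $\alpha$, and one partition into \emph{large blocks} of size $g$. Form a graph by adding, for each block, a vertex adjacent to its points. The small-block vertices have degree $\alpha$ and deleting them leaves a forest, so the arboricity is at most $\alpha$. We compare two distributions.

In the first, all partitions are uniform and independent. Fix a set $Y$ of at least $\eta N$ points. Reveal a partition into small blocks one block at a time, each starting from an unused point of $Y$. Each of the first $\lfloor\eta N/(2\alpha)\rfloor$ blocks lies inside $Y$ with conditional probability at least $(\eta/2)^{\alpha-1}$. So $Y$ contains no small block of any of the $g$ partitions with probability at most $e^{-cgN}$, where $c=c(\alpha,\eta)>0$. For $g\ge1/c$, a union bound shows that with probability $1-o(1)$ every such $Y$ contains a small block. In a dominating set, replace each block vertex by one of its points. The resulting points meet all small blocks, so $\OPT\ge(1-\eta)N$.

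In the second distribution, the points are split into $\alpha$ equal groups, and we condition on every small block having one point in each group. One group and the large-block vertices dominate the graph, so $\OPT\le N/\alpha+N/g$.

In both distributions, the usual first moment count shows that the expected number of cycles of length at most $2T+3$ is $O(1)$. So we can pick one graph from each, with the stated bounds on $\OPT$, in which all but $o(N)$ vertices have a tree as their $(T+1)$-neighborhood. This tree depends only on whether the vertex is a point, a small block or a large block. With uniformly random identifiers and port numbers, such a vertex joins the output with the same probability in both graphs. The expected output sizes thus differ by $o(N)$. An expected approximation factor $\rho$ must therefore satisfy $1-\eta\le\rho\,(1/\alpha+1/g)$. Letting $g\to\infty$ and then $\eta\to0$ gives $\rho\ge\alpha$.

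\end{document}
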